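\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand\urc{\operatorname{urc}}
\newcommand\sign{\operatorname{sign}}
\newcommand\urB{\operatorname{ur_B}}
\newcommand\PT{\mathcal{PT}}
\newcommand\R{\mathcal{R}}
\newcommand\SR{\mathcal{SR}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A Direct Approach to the Sign-imbalance\\ of Permutation Tableaux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Corteel and Kim computed the sign-imbalance of permutation tableaux of length
$n$ from a generating function. Chen and Zhou found a combinatorial proof of
this formula and established an analogue for type $B$. These proofs depend on
bijections between tableaux and permutations. We prove both formulas from the
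definition of a tableau, without using permutations. After the rows containing
no $1$ are discarded, we either switch one entry of the first row or delete the
first row, the last column, or both. This yields a sign-reversing involution
whose fixed points all have the same sign. The same operations, performed
together with their mirror images, give the type $B$ formula.
\end{abstract}

\section{Introduction}

The subject of this paper is a pair of sign-imbalance formulas for permutation
tableaux, due to Corteel and Kim \cite{CK} in type $A$ and to Chen and Zhou
\cite{CZ} in type $B$. Steingr\'{\i}msson and Williams \cite{SW} singled out
these tableaux among the diagrams that index the cells of the totally
nonnegative Grassmannian \cite{Postnikov,Williams}. They also describe the
stationary distribution of the partially asymmetric exclusion process
\cite{CW}.

We allow a Ferrers diagram to have empty rows and columns. It is determined by
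its south-east border, a path with one south step for each row and one west
step for each column, and its \emph{length} is the number of steps. Rows are
numbered from the top and columns from the left, and $(i,j)$ is the cell in row
$i$ and column $j$. The words ``above'' and ``to the left'' always refer to the
same column and the same row, respectively. A \emph{permutation tableau} is a
Ferrers diagram filled with $0$'s and $1$'s so that
\begin{enumerate}
\item[(1)] every column contains a $1$;
\item[(2)] no $0$ has both a $1$ above it and a $1$ to its left.
\end{enumerate}
Write $\PT(n)$ for the set of those of length $n$.

A $0$ with a $1$ to its left is \emph{column-restricted}, and a column with no
such $0$ is \emph{unrestricted}. Let $\urc(T)$ count the unrestricted columns
of $T$, and put
\[
\sign(T)=(-1)^{\urc(T)},\qquad s(n)=\sum_{T\in\PT(n)}\sign(T).
\]
Corteel and Kim \cite{CK} determined the generating function of $\urc$ with the
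help of a bijection of Corteel and Nadeau \cite{CN} from tableaux to
permutations. They deduced the following formula and posed the problem of
proving it combinatorially.

\begin{thm}\label{thm:A}
If $n=4k+r$ with $0\le r<4$, then
\[
s(n)=\begin{cases}
(-1)^k\,2^{2k}, & \text{if $r=0$ or $r=1$},\\
0, & \text{if $r=2$},\\
(-1)^{k+1}\,2^{2k+1}, & \text{if $r=3$}.
\end{cases}
\]
\end{thm}

Chen and Zhou \cite{CZ} solved this problem. They start from the zigzag
bijection of \cite{SW}, study how zigzag paths meet in order to translate
$\urc$ into a permutation statistic, and then combine several involutions on
permutations. See Chen \cite{Chen} for further work on statistics arising in
this way. Their argument also gives a recurrence.

\begin{thm}\label{thm:rec}
We have $s(n)=2s(n-1)-2s(n-2)$ for $n\ge3$.
\end{thm}

We prove these theorems on the tableaux themselves, so that neither a bijection
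with permutations nor a translation of the statistic is needed. In particular,
the equidistribution results of \cite{CZ} are neither used nor reproved. The
main point is that the sign-imbalance $d(m)$ of the tableaux of length $m$ with
a $1$ in every row satisfies $d(m)=-d(m-2)$.

Although no earlier result is invoked, several ingredients have precedents.
Under the zigzag bijection, rows without a $1$ correspond to fixed points
\cite{SW}, so discarding them is the familiar reduction to derangements. The
switch in Lemma~\ref{lem:A}\,(IV) is the tableau form of the exchange of the
letters $1$ and $2$ in \cite{CZ}. Recurrences obtained by deleting a row or a
column of a tableau appear in \cite{CW,Williams}.

Our method applies equally to the tableaux of type $B$ defined by Lam and
Williams \cite{LW}. Take a Ferrers diagram $F$ of length $n$ with $k$ columns,
and place $k$ new rows, of lengths $1,2,\ldots,k$, on top of it. The resulting
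\emph{shifted diagram} has $n$ rows, and $(1,1),\ldots,(k,k)$ are its
\emph{diagonal} cells. A \emph{type $B$ permutation tableau} of length $n$ is a
filling of such a diagram with $0$'s and $1$'s that satisfies (1), (2) and
\begin{enumerate}
\item[(3)] no $0$ in a diagonal cell has a $1$ to its left.
\end{enumerate}
These tableaux form the set $\PT_B(n)$. Answering another question of
\cite{CK}, Chen and Zhou gave them a sign and computed their sign-imbalance
through a bijection with symmetric permutations. In Section~\ref{sec:B} we
obtain their formula by making the operations of Section~\ref{sec:A} symmetric.

\section{A Direct Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section, we first dispose of the rows that contain no $1$. We then
divide the remaining tableaux into four classes, evaluate the contribution of
each, and deduce Theorems \ref{thm:A} and \ref{thm:rec}.

A \emph{zero row} is a row, possibly empty, that contains no $1$. Call a
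permutation tableau \emph{reduced} if it has no zero row. Let $\R(m)$ be the
set of reduced tableaux of length $m$, and let $d(m)$ be the sum of their
signs. The set $\R(0)$ consists of the empty tableau and $\R(1)=\emptyset$, so
$d(0)=1$ and $d(1)=0$.

\begin{lem}\label{lem:zero}
We have $s(n)=\sum_{m}\binom nm d(m)$.
\end{lem}

\begin{proof}
Deleting or inserting a zero row has no effect on (1), (2) or $\urc$. A tableau
$T\in\PT(n)$ is determined by the tableau $R\in\R(m)$ left after deleting its
zero rows, together with the $m$-subset $X$ of $\{1,\ldots,n\}$ recording which
border steps survive. Every pair $(R,X)$ occurs: put the steps of $R$ at the
positions in $X$, put south steps elsewhere, and fill the new rows with $0$'s.
\end{proof}

Let $R$ be a nonempty reduced tableau whose first two rows have lengths
$\lambda_1$ and $\lambda_2$, where $\lambda_2=0$ if there is only one row. Let
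$c$ be the rightmost column having a $1$ in row $1$ or row $2$, and call
$(1,c)$ the \emph{pivot}.
\begin{itemize}
\item If $\lambda_1>\lambda_2$, then the last column is a single cell. By (1),
this cell holds a $1$ and is the pivot.
\item If $\lambda_1=\lambda_2$, then the pivot lies directly above the last $1$
of row $2$. Indeed, a $1$ further right in row $1$ would make the $0$ under it
violate (2).
\end{itemize}
The four classes are as follows.
\begin{center}
\begin{tabular}{c|cc}
 & no $1$ left of the pivot & some $1$ left of the pivot\\ \hline
$\lambda_1>\lambda_2$ & I & II\\
$\lambda_1=\lambda_2$ & III & IV
\end{tabular}
\end{center}

\begin{lem}\label{lem:A}
For $m\ge2$, the classes of $\R(m)$ have the following properties.
\begin{enumerate}
\item[\rm(I)] Deleting the first row and the last column is a sign-reversing
bijection from class {\rm I} onto $\R(m-2)$.
\item[\rm(II)] Deleting the last column is a sign-reversing bijection from
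class {\rm II} onto $\R(m-1)$.
\item[\rm(III)] Deleting the first row is a sign-preserving bijection from
class {\rm III} onto $\R(m-1)$.
\item[\rm(IV)] Switching the entry of the pivot between $0$ and $1$ is a
sign-reversing involution on class {\rm IV}.
\end{enumerate}
\end{lem}

\begin{proof}
By the \emph{status} of a $0$ we mean whether it has a $1$ above it and whether
it has a $1$ to its left. Note that a $0$ in the first row or the first column
never violates (2).

(I) The first row is $0\cdots01$, and $\lambda_1=\lambda_2+1$ by (1). Such a
row can be put on top of any member of $\R(m-2)$. It changes the status of no
old $0$, contains no column-restricted $0$, and adds one unrestricted column.

(II) The first row keeps a $1$ after the deletion. The inverse map appends a
$1$ to the first row, which changes no status and adds one unrestricted column.

(III) The only $1$ of row $1$ is in the pivot, and column $c$ keeps the $1$ in
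$(2,c)$ after the deletion. The inverse map adds a row as long as the top row,
with a single $1$ over the last $1$ of that row. No old $0$ changes its status.
The new column-restricted $0$'s are those to the right of the pivot, and they
lie over $0$'s that were column-restricted already. Hence $\urc$ is unchanged.

(IV) There is a $1$ to the left of the pivot and a $1$ directly under it.
Therefore the switch leaves a $1$ in row $1$ and in column $c$, and changes the
status of no other $0$. The result is again in class IV, with the same pivot.
By (2), no $0$ below $(2,c)$ is column-restricted. So column $c$ is
unrestricted exactly when the pivot holds a $1$, and $\urc$ changes by one.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:rec}]
Summing over the four classes gives
\[
d(m)=-d(m-2)-d(m-1)+d(m-1)+0=-d(m-2)\qquad(m\ge2).
\]
Thus $d(2j)=(-1)^j$ and $d(2j+1)=0$. By Lemma~\ref{lem:zero},
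\[
s(n)=\sum_j(-1)^j\binom n{2j}=\operatorname{Re}z^n,
\qquad\text{where } z=1+\sqrt{-1}.
\]
Theorem~\ref{thm:A} follows because $z^4=-4$ and the real parts of
$1,z,z^2,z^3$ are $1,1,0,-2$. Theorem~\ref{thm:rec} follows from $z^2=2z-2$.
\end{proof}

The computation can be replaced by an explicit involution, which makes the
proof entirely combinatorial. On $\R(m)$, use the switch in class IV, pair the
members of classes II and III that have the same image in $\R(m-1)$, and in
class I apply the same rule to the tableau under the first row. An unpaired
tableau exists only for $m=2j$. It is the staircase $(j,j-1,\ldots,1)$ whose
rows all have the form $0\cdots01$, and its sign is $(-1)^j$.

Apply this pairing to $T=(R,X)$, keeping $X$ fixed. The unpaired tableaux of
$\PT(n)$ correspond to the sets $X$ of even size, and have sign $(-1)^{|X|/2}$.
Let $h=\lfloor n/2\rfloor$. Find the first of the pairs
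$\{1,2\},\ldots,\{2h-1,2h\}$ that is contained in $X$ or disjoint from $X$, and
remove it from $X$ or add it to $X$ accordingly. This reverses the sign. The
sets that remain contain exactly one element of each pair, and for odd $n$ the
membership of $n$ is forced by parity. There are none if $n\equiv2\pmod4$.
Otherwise there are $2^h$, all of sign $(-1)^{\lceil h/2\rceil}$, which is
Theorem~\ref{thm:A} again.

\begin{example}
\ytableausetup{centertableaux,boxsize=1.15em}
Among the nine tableaux of $\R(4)$, the switch gives the pairs
\[
\ytableaushort{11,11}\longleftrightarrow\ytableaushort{10,11}\,,\qquad\quad
\ytableaushort{11,01}\longleftrightarrow\ytableaushort{10,01}\,.
\]
Classes II and III give two more pairs, and only the staircase is left:
\[
\ytableaushort{111}\longleftrightarrow\ytableaushort{01,11}\,,\qquad\quad
\ytableaushort{11,1}\longleftrightarrow\ytableaushort{1,1,1}\,,\qquad\quad
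\ytableaushort{01,1}\,.
\]
Hence $d(4)=1$ and $s(4)=d(0)+6d(2)+d(4)=-4$.
\end{example}

\section{The Sign-imbalance in Type $B$}\label{sec:B}

In this section, we recall the sign introduced by Chen and Zhou \cite{CZ} and
prove their formula with the same four classes.

Let $T\in\PT_B(n)$ have $k$ columns. A $0$ is \emph{row-restricted} if it has a
$1$ above it. In our numbering of rows and columns, the statistic $\urB(T)$ of
\cite{CZ} counts the indices $j$ such that row $j$ has no row-restricted $0$
and either
\begin{itemize}
\item $j\le k$ and column $j$ has no column-restricted $0$, or
\item $j>k$ and row $j$ contains a $1$.
\end{itemize}
The sign of $T$ is $(-1)^{\urB(T)}$.

\begin{thm}\label{thm:B}
We have
\[
s_B(n)=\sum_{T\in\PT_B(n)}(-1)^{\urB(T)}=
\begin{cases}
2^{n/2}, & \text{if $n$ is even},\\
0, & \text{if $n$ is odd}.
\end{cases}
\]
\end{thm}

Let $\SR(m)$ be the set of reduced tableaux with $m$ rows that are symmetric
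about the main diagonal, and let $b(m)$ be the sum of $\sign(R)$ over this set.
Then $b(0)=1$ and $b(1)=-1$. We pass to symmetric tableaux by reflection, as in
\cite{CZ,CK}.

\begin{lem}\label{lem:zeroB}
We have $s_B(n)=\sum_m\binom nm b(m)$.
\end{lem}

\begin{proof}
Zero rows of the underlying diagram $F$ have no effect on (1)--(3) or on
$\urB$, and we delete them as in Lemma~\ref{lem:zero}. It remains to give a
sign-preserving bijection onto $\SR(m)$ from the tableaux in $\PT_B(m)$ with no
zero row in $F$.

Adjoining the mirror image in the diagonal identifies fillings $T$ of shifted
diagrams with $m$ rows and symmetric fillings $T_s$ of Ferrers diagrams with
$m$ rows. By symmetry, a diagonal cell of $T_s$ has a $1$ above it if and only
if it has a $1$ to its left. So (3) for $T$ is (2) at the diagonal cells of
$T_s$. Assume that it holds. A diagonal cell with a $1$ above it then holds a
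$1$ itself. Consequently, every $0$ below the diagonal has the same status in
$T$ as in $T_s$, and a column $j\le k$ contains a $1$ in $T$ if and only if it
does in $T_s$. The other columns of $T_s$ are the mirror images of the rows of
$F$. Hence $T\mapsto T_s$ is a bijection between the two sets in question.

Finally, the column-restricted $0$'s in column $j$ of $T_s$ are the mirror
images of the row-restricted $0$'s in row $j$ of $T$ and, if $j\le k$, the
column-restricted $0$'s in column $j$ of $T$. Thus $\urB(T)=\urc(T_s)$.
\end{proof}

\begin{lem}\label{lem:B}
For $m\ge2$, we have $b(m)=b(m-2)-2b(m-1)$.
\end{lem}

\begin{proof}
Let $R\in\SR(m)$, so that $\lambda_1=m$. We have $c\ge2$, because row $2$
contains a $1$ and a $1$ in $(2,1)$ forces a $1$ in $(1,2)$. We perform each
operation of Lemma~\ref{lem:A} together with its mirror image, bearing in mind
that the first column is always unrestricted.

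(I) The first and last rows and columns contain just two $1$'s, in $(1,m)$ and
$(m,1)$. Delete these rows and columns. Neither $1$ shares a row or a column
with a remaining cell, so this is a bijection onto $\SR(m-2)$ that lowers
$\urc$ by two. The contribution is $b(m-2)$.

(II) Delete the cells $(1,m)$ and $(m,1)$, which are the last column and the
last row. The first row and column keep a $1$, and no status changes. This is a
bijection onto $\SR(m-1)$, whose inverse appends a $1$ to the first row and to
the first column. It lowers $\urc$ by one, so the contribution is $-b(m-1)$.

(III) The only $1$'s in the first row and column are in $(1,c)$ and $(c,1)$,
next to $1$'s in $(2,c)$ and $(c,2)$. Deleting the first row and column
therefore leaves a member of $\SR(m-1)$. Conversely, a member of $\SR(m-1)$,
placed in rows and columns $2,\ldots,m$, determines $c$ as the column of the
last $1$ in its top row. So it has exactly one extension of this form. No old
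$0$ changes its status, and hence the extension satisfies (2). As before, the
new column-restricted $0$'s lie over old ones, so the only effect on $\urc$ is
the new first column. The contribution is $-b(m-1)$.

(IV) Switch both $(1,c)$ and $(c,1)$. There are $1$'s in $(2,c)$ and $(c,2)$,
and in $(1,j)$ and $(j,1)$ for some $j<c$. Since $c\ge2$, none of them is
switched. Hence every row and column keeps a $1$, no other $0$ changes its
status, and the pivot stays in place. This is an involution on class IV of
$\SR(m)$. It reverses the sign, since column $c$ is unrestricted exactly when
the pivot holds a $1$, while a $0$ in $(c,1)$ is never column-restricted. The
contribution is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma~\ref{lem:B} and the values $b(0)=1$, $b(1)=-1$ give
\[
b(m)=\frac{(-1+\sqrt2)^m+(-1-\sqrt2)^m}{2}.
\]
By Lemma~\ref{lem:zeroB} and the binomial theorem,
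\[
s_B(n)=\frac{(\sqrt2)^n+(-\sqrt2)^n}{2},
\]
which is $2^{n/2}$ for even $n$ and $0$ for odd $n$.
\end{proof}

\end{document}
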